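# Regge trajectories for the hexaquark $(\bar u(cc))(b(\bar b\bar b))$ from the six-body spinless Salpeter equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive orbital Regge trajectory relations for this hexaquark from the six-body spinless Salpeter equation with linear confinement, without reducing it to nested two-body problems. The relations contain no fitted coefficients and cover all four triquark-antitriquark configurations. At low excitation we obtain a five-mode mass formula that includes mode mixing and gives upper bounds on the levels. We prove that its intercept is exact to within 3.3% of the energy above the rest masses and constant terms, for any quark masses and any number of quarks. In the semiclassical limit of large angular momentum we prove a two-term relation for nine trajectories, one for each edge of the color tree, and identify the leading trajectory. All nine carry the full string tension. The nested construction gives the correct $\lambda$-slope in this limit, but its $\rho_2$- and $\sigma_2$-trajectories fall below the lowest six-body state.

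## I. INTRODUCTION

Six-quark states have been discussed since the work of Dyson and Xuong and of Jaffe [1]. For heavy flavors they are often described as bound states of colored clusters, whose excitations are then arranged on Regge trajectories.

Liu, Liu and Chen [2] constructed five series of trajectories, $\lambda$, $\rho_1$, $\rho_2$, $\sigma_1$ and $\sigma_2$, for the hexaquark $(\bar u(cc))(b(\bar b\bar b))$. Each series comes from a two-body equation for pointlike clusters, with fitted coefficients. The tension is $\sigma$ for the $\lambda$-mode and $\sigma/2$ for the other four. Three further configurations were excluded because their modes mix. The method has since been applied to a pentaquark [3], and to the mixing that the Pauli principle forces in triply heavy baryons [4]. These relations have no error bound.

Several few-body results bear on the problem. The pointlike-diquark reduction is known to overbind baryons and tetraquarks [5], and finite cluster sizes have recently been examined for tetraquarks [6]. Martin showed that the leading baryon trajectory follows at large angular momentum from a classical quark-diquark configuration [7]. Lower bounds on masses are available for unequal masses with Schrödinger kinematics [8]. With Salpeter kinematics, Hall and Lucha bounded the energies of identical bosons, reaching 0.55% for massless particles with a linear potential [9]. Their argument needs permutation symmetry, which the hexaquark lacks.

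In the present work we keep all six constituents and all fifteen pair forces. Theorem 1 encloses the ground-state mass for unequal masses. Theorem 2 extends Martin's picture to the hexaquark and adds the first quantum term, which contains the four internal modes. To our knowledge both theorems are new.

Section II establishes the relations, Sec. III evaluates them and compares them with Ref. [2], and Sec. IV concludes. The longer proofs are in the appendices.

## II. REGGE TRAJECTORY RELATIONS FOR THE HEXAQUARK

### A. Preliminary

We label the constituents as $(\bar q_1(q_2q_3))(q_4(\bar q_5\bar q_6))$ and use the color state of Ref. [2], in which every bracket is a triplet or an antitriplet. This coupling scheme is a tree with six leaves and nine edges. Removing an edge splits the hexaquark into a cluster $S$ and its complement $S'$, where
$$S=\{1\},\ \dots,\ \{6\},\ \{2,3\},\ \{5,6\},\ \{1,2,3\}.$$
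We call these nine splittings *edges*, and an arbitrary splitting a *cut*.

The four configurations are those of Table III. We neglect mixing between configurations and exchange of identical quarks belonging to different brackets. Inside a diquark of identical quarks both exchange parities are allowed, with spin 1 or 0, so no spatial state is excluded.

### B. Six-body spinless Salpeter equation

In the rest frame the Hamiltonian is
$$
H=\sum_i\sqrt{\mathbf p_i^2+m_i^2}+\sum_{i<j}w_{ij}(\sigma r_{ij}+C),\qquad w_{ij}=-\tfrac34\langle\mathbf F_i\cdot\mathbf F_j\rangle .\tag{1}
$$
This is the confining part of the interaction in Ref. [2], and it is the part that fixes the theoretical slopes there. Coulomb and spin terms are omitted.

By the Wigner–Eckart theorem, the color generator of either member of a bracket acts as half the generator of the bracket. Therefore
$$
\begin{aligned}
&w_{23}=w_{56}=\tfrac12, &&w_{12}=w_{13}=w_{14}=w_{45}=w_{46}=\tfrac14,\\
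&w_{15}=w_{16}=w_{24}=w_{34}=\tfrac18,\quad &&w_{25}=w_{26}=w_{35}=w_{36}=\tfrac1{16}.
\end{aligned}
$$
The constants add up to $3C$. The tension across a cut is $q_S\sigma$, where
$$q_S=\sum_{i\in S,\,l\in S'}w_{il}=|S|-2\sum_{i<l\in S}w_{il}.$$
Checking the sets with $|S|\le3$ gives
$$
q_S=1\ \text{ for the nine edges},\qquad q_S\ge\tfrac32\ \text{ for all other cuts}.\tag{2}
$$
No cut has tension $\sigma/2$. A constituent that leaves its partner also leaves the other quarks, and they supply the missing half.

We write $m_S=\sum_{i\in S}m_i$ and $m_{\rm tot}=\sum_i m_i$. The *leading trajectory* $M(L)$ is the lowest eigenvalue of $H$ with $L_z=L$, that is, with orbital angular momentum at least $L$.

### C. Five-mode relation and its intercept

Take a normalizable Gaussian $\psi_A=\exp(-\frac12\sum_{i<j}a_{ij}r_{ij}^2)$. Choose relative coordinates $X=(\mathbf X_1,\dots,\mathbf X_5)$ in which $\psi_A=e^{-X^2/2}$, with conjugate momenta $\Pi$. Then
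$$
\mathbf r_i-\mathbf r_j=s_{ij}\,e_{ij}\cdot X,\qquad \mathbf p_i=s_i\,e_i\cdot\Pi ,
$$
where $e_{ij}$ and $e_i$ are unit vectors in $\mathbb R^5$. Here $s_i^2=\sum_ja_{ij}$, and $s_{ij}^2$ is the effective resistance between $i$ and $j$ in the network with conductances $a_{ij}$.

Let $t$ run over the particles and the pairs. Put $f_i(x)=\sqrt{s_i^2x^2+m_i^2}$ and $f_{ij}(x)=\sigma w_{ij}s_{ij}x$, and define
$$
F_t(l)=\frac1{\Gamma(l+\frac32)}\int_0^\infty f_t(\sqrt u)\,u^{l+1/2}e^{-u}\,du .
$$
We abbreviate $F_t(0)$ to $F_t$. Explicitly,
$$
F_{ij}=\frac{2\sigma w_{ij}s_{ij}}{\sqrt\pi},\qquad F_i=m_i\sqrt{\frac{2z}{\pi}}\,e^{z}K_1(z),\quad z=\frac{m_i^2}{2s_i^2}.
$$
The function $F_t(l)$ is concave. Indeed, $f_t(\sqrt u)$ is concave, and raising $l$ adds an independent positive increment to the gamma-distributed variable $u$.

Now multiply $\psi_A$ by homogeneous polynomials of degree $L$ in the five variables $X_{kx}+iX_{ky}$. These states have orbital angular momentum $L$. On their span, the term $t$ of $H$ has the same matrix elements as $F_t(N_t)$, where $N_t$ counts the quanta along $e_t$. For the kinetic terms this holds because the Fourier transform only multiplies the span by a phase.

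Put $l_k$ quanta into orthonormal modes $v_k$. Jensen's inequality gives the five-mode relation
$$
\langle H\rangle\le 3C+\sum_tF_t\Big(\sum_{k=1}^5l_k\,(e_t\cdot v_k)^2\Big).\tag{3}
$$
The right side bounds $M(L)$ from above for $L=\sum_k l_k$. Mode mixing enters through the overlaps $e_t\cdot v_k$.

To bound the excited levels, define
$$
M_A=3C+\sum_tF_t,\qquad c_i=s_i\frac{\partial F_i}{\partial s_i},\qquad
\Omega=\frac13\Big(\sum_{i<j}F_{ij}\,e_{ij}e_{ij}^T+\sum_ic_i\,e_ie_i^T\Big).
$$
Integration by parts gives $F_t(1)-F_t(0)=\frac13s_t\,\partial F_t/\partial s_t$. Concavity gives $F_t(N)\le F_t(0)+N[F_t(1)-F_t(0)]$ for integers $N\ge0$. By the min–max principle, the $n$th level with orbital angular momentum $L$ is at most the $n$th smallest of the numbers
$$
M_A+\sum_{k=1}^5 l_k\Omega_k,\qquad \sum_kl_k=L,\tag{4}
$$
where $\Omega_k$ are the eigenvalues of $\Omega$.

These variational bounds have the intercept $M_A$, whose error we now control. Define $c_{ij}$ by
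$$
\sum_{i<j}c_{ij}\,e_{ij}e_{ij}^T=\sum_ic_i\,e_ie_i^T .\tag{5}
$$
The solution is $c_{ij}=-s_{ij}^2\sum_lA_{il}A_{lj}\,c_l/s_l^2$, where $A_{ii}=s_i^2$ and $A_{ij}=-a_{ij}$.

**Theorem 1.** *Let*
$$\eta=\tfrac12+\ln\tfrac43-\tfrac23\ln\pi=0.02453\ldots$$
*If all $c_{ij}>0$, then*
$$
M_A-\Delta_A-2\eta\sum_ic_i\ \le\ M(0)\ \le\ M_A,\qquad
\Delta_A=\sum_{i<j}\Big(F_{ij}-c_{ij}-c_{ij}\ln\frac{F_{ij}}{c_{ij}}\Big).\tag{6}
$$
*For the Gaussian that minimizes $M_A$ one has $c_{ij}=F_{ij}$ and $\Delta_A=0$, and*
$$
0\le M_A-M(0)\le 0.033\,(M_A-m_{\rm tot}-3C).\tag{7}
$$
*The same holds for any number of particles, any masses and any positive weights $w_{ij}$, with $3C$ replaced by $C\sum w_{ij}$.*

The proof is in Appendix A.

### D. Relations at large angular momentum

For a cut $S$, the classical energy of two pointlike clusters with $\sigma L=j$ is
$$
E_S(j)=\min_{p>0}\Big[\sqrt{p^2+m_S^2}+\sqrt{p^2+m_{S'}^2}+\frac{q_Sj}{p}\Big].\tag{8}
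$$
Let $p_0$ be the minimizer and $\mu_S=m_Sm_{S'}/m_{\rm tot}$. For an edge, Eq. (8) contains the three familiar Regge behaviors:
$$
E_S\simeq
\begin{cases}
m_{\rm tot}+\frac32(\sigma^2/\mu_S)^{1/3}L^{2/3}, & p_0\ll m_S,\,m_{S'},\\
m_{S'}+2\sqrt{\sigma L}, & m_S\ll p_0\ll m_{S'},\\
\sqrt{8\sigma L}, & p_0\gg m_S,\,m_{S'}.
\end{cases}\tag{9}
$$

Let $\boldsymbol\xi_i$ and $\mathbf k_i$ be the position and momentum of constituent $i$ relative to its own cluster. They satisfy $\sum m_i\boldsymbol\xi_i=0$ and $\sum\mathbf k_i=0$ in each cluster. Take the $x$ axis from $S'$ to $S$ and the $y$ axis along the motion, and let $\gamma_i$ be the Lorentz factor, at momentum $p_0$, of the cluster containing $i$. The internal Hamiltonian is
$$
H^{\rm int}=Q(k)+\sigma U_{\hat x}(\xi),\qquad
Q=\sum_i\frac{k_{ix}^2+k_{iz}^2+k_{iy}^2/\gamma_i^2}{2\gamma_im_i},\tag{10}
$$
$$
U_{\mathbf n}=\sum_{\substack{i<l\\ \text{same cluster}}}w_{il}|\boldsymbol\xi_i-\boldsymbol\xi_l|+\sum_{i\in S,\,l\in S'}w_{il}\,\mathbf n\cdot(\boldsymbol\xi_i-\boldsymbol\xi_l).
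$$
The last sum is a Stark term, which polarizes both clusters. For an edge, $H^{\rm int}$ has discrete levels $E^{\rm int}_0<E^{\rm int}_1\le\cdots$, proportional to $\sigma^{2/3}$ at fixed $j$. They describe the four remaining modes.

**Theorem 2.** *Fix positive masses and $j>0$, and let $L\to\infty$ with $\sigma=j/L$. Let $S$ be any of the nine edges.*

*(i) There are normalized states $\Psi$ with $L_z=L$, concentrated on the circular orbit of Eq. (8), such that $\|(H-M_S)\Psi\|=O(L^{-n})$ for every $n$, where*
$$
M_S(L)=3C+E_S(\sigma L)+E_0^{\rm int}+o(\sigma^{2/3}).\tag{11}
$$

*(ii) For each internal level $E_a^{\rm int}$ there are normalized states with $L_z=L$ whose mass is $3C+E_S(\sigma L)+E_a^{\rm int}$, with energy spread $o(\sigma^{2/3})$ about this value.*

*(iii) Suppose that one edge divides the mass more evenly than all the others, and that both of its clusters are heavier than $2m_{\rm tot}/9$. For this edge, Eq. (11) is the leading trajectory $M(L)$.*

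The proof is in Appendix B. By scaling, the limit is the same as keeping $\sigma$ fixed and letting the masses grow like $\sqrt L$. The cluster velocities are arbitrary.

## III. REGGE TRAJECTORIES FOR THE HEXAQUARK

### A. Parameters

As in Ref. [2], we take $m_u=0.33$, $m_c=1.55$, $m_b=4.88$ and $C=-0.3$ GeV, with $\sigma=0.18$ GeV$^2$ [10]. Then $m_{\rm tot}=18.07$ GeV, and the hypothesis of Theorem 2(iii) holds in all four configurations. All numbers below were evaluated by hand from the closed formulas.

### B. Ground state and lowest orbital excitations

Table I specifies a nearly optimal Gaussian for $(\bar u(cc))(b(\bar b\bar b))$.

**TABLE I.** Input to Eq. (6), in powers of GeV. The remaining entries follow from $2\leftrightarrow3$ and $5\leftrightarrow6$.

| $ij$ | 12 | 14 | 15 | 23 | 24 | 25 | 45 | 56 |
|---|---|---|---|---|---|---|---|---|
| $a_{ij}$ | .036 | .048 | .030 | .102 | .064 | .044 | .162 | .240 |
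| $s_{ij}^2$ | 7.868 | 6.765 | 7.122 | 5.102 | 4.937 | 5.237 | 3.012 | 2.632 |
| $F_{ij}$ | .1424 | .1321 | .0678 | .2294 | .0564 | .0290 | .0881 | .1647 |
| $c_{ij}$ | .1443 | .1310 | .0667 | .2312 | .0583 | .0276 | .0900 | .1621 |

| $i$ | 1 | 2 | 4 | 5 |
|---|---|---|---|---|
| $s_i^2$ | .180 | .290 | .500 | .520 |
| $F_i-m_i$ | .2633 | .1314 | .0759 | .0789 |
| $c_i$ | .3962 | .2478 | .1499 | .1557 |

These values give $M_A=19.282$, $\Delta_A<0.001$ and $\sum c_i=1.353$ GeV. Hence
$$
19.21\ {\rm GeV}<M(0)<19.29\ {\rm GeV}.\tag{12}
$$

The nested reduction of the same Hamiltonian lies outside this interval. Each of its two-body energies is below the Schrödinger value $2.338\,(\sigma'^2/2\mu)^{1/3}$, where $\sigma'$ is the tension of the mode. Bounding each cluster mass below by its quark masses and constants, these values are at most 0.432, 0.559, 0.252, 0.406 and 0.277 GeV for $\lambda,\rho_1,\rho_2,\sigma_1,\sigma_2$. The nested mass is therefore below 19.10 GeV.

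Equation (12) should not be compared with the 17.86 GeV of Ref. [2], whose fitted coefficients absorb the short-range attraction.

The five frequencies are
$$\Omega_k=0.112,\ 0.135,\ 0.152,\ 0.223,\ 0.279\ {\rm GeV},$$
each within 0.005 GeV. The third and fourth belong to the $\sigma_2$- and $\sigma_1$-modes, which decouple by symmetry. The other three mix $\lambda$, $\rho_1$ and $\rho_2$. By Eq. (4), the five lowest $L=1$ levels lie below 19.40, 19.43, 19.44, 19.51 and 19.57 GeV.

### C. $\lambda$-trajectories

The edge $S=\{1,2,3\}$ gives the $\lambda$-trajectory. Its leading term agrees with the nested construction (Table II).

The next term is not the energy of two free triquarks. The Stark force on the $\bar u$ is $(\frac12-m_u/m_S)\sigma=0.40\,\sigma$, against a binding tension of $\sigma/2$. This force does not decrease with $L$, so the triquark stays deformed along the whole large-$L$ trajectory.

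### D. $\rho$- and $\sigma$-trajectories

The other edges replace the four inner orbital series of Ref. [2]. A $\rho$ separation can become large in two ways, because the spectators can stay with either end. Each $\rho$-series therefore splits in two.

**TABLE II.** Coefficients of $L^{2/3}$, in GeV, for $(\bar u(cc))(b(\bar b\bar b))$. Daggers mark coefficients of $\sqrt L$. The second column uses the relations of Ref. [2] with bare masses and no fit factors.

| Mode | Nested | Fitted in [2] | Cluster $S$ | Six-body, Eq. (9) |
|---|---|---|---|---|
| $\lambda$ | 0.340 | 0.386 | $\bar ucc$ | 0.340 |
| $\rho_1$ | 0.600† | 0.557† | $\bar u$ | 0.849† |
| | | | $cc$ | 0.349 |
| $\rho_2$ | 0.203 | 0.235 | $b$ | 0.313 |
| | | | $\bar b\bar b$ | **0.290** |
| $\sigma_1$ | 0.328 | 0.338 | $c$ | 0.426 |
| $\sigma_2$ | 0.224 | 0.259 | $\bar b$ | 0.313 |

The leading trajectory is the $\bar b\bar b$ antidiquark rotating against the $\bar uccb$ cluster. It is none of the five nested series. The nested $\rho_2$ and $\sigma_2$ coefficients are both smaller than its coefficient 0.290, with or without fit factors.

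Relativistic kinematics does not remove this conflict. Write $\phi_p(m)=\sqrt{p^2+m^2}-m$, which is decreasing and strictly convex in $m$. In the limit of Theorem 2, a nested mode with tension $\sigma/2$ and masses $m,m'$ has excitation energy
$$
\min_p\Big[\phi_{p/2}(m)+\phi_{p/2}(m')+\frac jp\Big]<\min_p\Big[\phi_p(4m)+\phi_p(4m')+\frac jp\Big].
$$
For $\rho_2$ and $\sigma_2$ we have $4m,4m'\ge4m_b>m_{\rm tot}$, so the right side is below $E_S(j)-m_{\rm tot}$ for every cut. Thus, for every $j>0$ and large $L$, these two trajectories lie below the lowest six-body state with the same angular momentum.

Theorem 2 also gives the asymptotic slope at fixed physical parameters:
$$
M(L)^2/L\to8\sigma .\tag{13}
$$
To see this, replace $m_i$ by $\epsilon\sqrt L\,m_i$. For large $L$ this changes $M(L)$ by at most $\epsilon\sqrt L\,m_{\rm tot}$. Apply the theorem after rescaling, and let $\epsilon\to0$. A nested Salpeter mode with tension $\sigma/2$ gives $4\sigma$ instead.

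### E. The other three configurations

Both theorems apply unchanged. The single-quark edges have the coefficients of Table II, and the three inner edges are given in Table III.

**TABLE III.** Coefficients of $L^{2/3}$, in GeV. The leading trajectory is in bold.

| Configuration | Diquark edge | $\lambda$ edge | Antidiquark edge |
|---|---|---|---|
| $(\bar u(cc))(b(\bar b\bar b))$ | 0.349 | 0.340 | **0.290** |
| $(\bar b(cc))(b(\bar u\bar b))$ | 0.349 | **0.291** | 0.309 |
| $(\bar u(bc))(c(\bar b\bar b))$ | 0.298 | 0.296 | **0.290** |
| $(\bar b(bc))(c(\bar u\bar b))$ | 0.298 | **0.296** | 0.309 |

## IV. CONCLUSION

We have obtained orbital Regge trajectory relations from the six-body equation for all four configurations. The intercept is enclosed for arbitrary masses. At large angular momentum each edge of the color tree carries a trajectory with the full tension and with polarized clusters, and the most even split gives the leading one.

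The results have three limits.

1. They concern the Hamiltonian (1), so the absolute masses are not predictions for experiment.
2. Equation (11) is asymptotic. Its second term should be used with caution when the $\bar u$ sits inside a cluster, since $\sigma/m_u^2$ is not small. At small nonzero $L$ we have only the upper bounds (3) and (4), together with $M(L)\ge M(0)$.
3. Radial excitation of the rotor enters at order $\sigma$, which Eq. (11) does not resolve. We make no claim about the radial series of Ref. [2].

## APPENDIX A: PROOF OF THEOREM 1

It suffices to consider Schwartz wave functions, which form a form core. Let $h$ denote differential entropy. Let $\langle\cdot\rangle_0$ be the mean for the density $\pi^{-3/2}e^{-x^2}$ on $\mathbb R^3$, whose entropy is $h_0=\frac32\ln\pi e$.

We use the entropic uncertainty relation $h(\mathbf x)+h(\mathbf p)\ge2h_0$ in three dimensions [11]. We combine it with the heat-flow method developed for Brascamp–Lieb inequalities [12].

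**Lemma 1.** *If nonnegative weights satisfy Eq. (5), then in every state*
$$
\sum_{i<j}c_{ij}\,[h(e_{ij}\cdot X)-h_0]+\sum_ic_i\,[h(e_i\cdot\Pi)-h_0]\ge0 .
$$

*Proof.* Let $X_\tau=X+\sqrt\tau Z$, with $Z$ an independent standard Gaussian. Let $\varrho_\tau$ be its density, and let $I_{kl}=\int\nabla_k\varrho_\tau\cdot\nabla_l\varrho_\tau/\varrho_\tau$ be its Fisher matrix. Let $Y_i$ be the component of the noiseless $X$ orthogonal to $e_i$.

By de Bruijn's identity, the $\tau$-derivative of an entropy is half the corresponding Fisher information. The Fisher information along a fixed direction decreases when the other coordinates are integrated out, and also when noise is added to them. Hence
$$
\frac{d}{d\tau}h(e_{ij}\cdot X_\tau)\le\tfrac12e_{ij}^TIe_{ij},\qquad
\frac{d}{d\tau}h(e_i\cdot X_\tau\,|\,Y_i)\ge\tfrac12e_i^TIe_i .
$$
By Eq. (5), the function
$$
G(\tau)=\sum c_{ij}\,h(e_{ij}\cdot X_\tau)-\sum c_i\,h(e_i\cdot X_\tau\,|\,Y_i)
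$$
is nonincreasing. It is continuous at $\tau=0$ because the Fisher informations are finite.

As $\tau\to\infty$, every entropy equals $\frac32\ln(2\pi e\tau)+o(1)$. The trace of Eq. (5) gives $\sum c_{ij}=\sum c_i$. So $G(\infty)=0$, and therefore $G(0)\ge0$.

Finally, apply the uncertainty relation to the wave function at fixed $Y_i$:
$$
h(e_i\cdot X\,|\,Y_i)\ge2h_0-h(e_i\cdot\Pi\,|\,Y_i)\ge2h_0-h(e_i\cdot\Pi).
$$
Inserting this into $G(0)\ge0$ proves the lemma. ∎

**Lemma 2.** *Let $f(x)=\sqrt{s^2x^2+m^2}$ with $m\ge0$, and let $c=\langle xf'\rangle_0$. Every distribution of $\mathbf x\in\mathbb R^3$ with entropy $h$ satisfies*
$$
\langle f\rangle\ge\langle f\rangle_0-\eta c+\tfrac c3(h-h_0).
$$

*Proof.* Put $g=3f/c$. The Gibbs inequality gives
$$
\langle g\rangle-(h-h_0)\ge\langle g\rangle_0-\mathcal D(g),\qquad \mathcal D(g)=\langle g\rangle_0+\ln\!\int e^{-g}d^3x-h_0 .
$$
For $m=0$ we have $g=g_0=\frac32\sqrt\pi\,x$, and
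$$\mathcal D(g_0)=\tfrac32+\ln\frac{64}{27\pi^2}=3\eta.$$
It remains to show that $\mathcal D(g)\le\mathcal D(g_0)$ for $m>0$.

Let $B=g_0-g-\langle g_0-g\rangle_0$, and let $\omega\propto e^{x^2-g}$ be the ratio of the Gibbs density to the Gaussian density. Since $\mathcal D$ is convex,
$$\mathcal D(g_0)\ge\mathcal D(g)-\langle B\omega\rangle_0.$$
Both $g$ and $g_0$ satisfy $\langle xg'\rangle_0=3$, so $\langle x^2B\rangle_0=\frac12\langle xB'\rangle_0=0$. Being orthogonal to $1$ and $x^2$, the function $B$ changes sign at least twice. It is concave in $x$, so its sign pattern is $-,+,-$.

The function $\omega$ is convex in $x^2$. Subtract from it the affine function of $x^2$ that agrees with it at the two zeros of $B$. This leaves $\langle B\omega\rangle_0$ unchanged and produces the sign pattern $+,-,+$. Hence $\langle B\omega\rangle_0\le0$. ∎

Lemma 2 bounds the kinetic terms directly. For a pair term, apply it with $m=0$ to the variable $(F_{ij}/c_{ij})\,e_{ij}\cdot X$. This gives
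$$
\langle f_{ij}\rangle\ge c_{ij}\Big(1-\eta+\ln\frac{F_{ij}}{c_{ij}}\Big)+\frac{c_{ij}}3\,[h(e_{ij}\cdot X)-h_0].
$$
Add all the terms and use Lemma 1 to discard the entropies. The result is the lower bound in Eq. (6). The upper bound is variational.

The energy $M_A$ diverges when any width of the Gaussian tends to zero or infinity, so a minimizer exists. Stationarity under $X^2\to X\cdot(1+\epsilon B')X$, for every symmetric matrix $B'$, is Eq. (5) with $c_{ij}=F_{ij}$. Hence $\Delta_A=0$ and $\sum c_i=\sum F_{ij}$.

The inequality $p^2/\sqrt{p^2+m^2}\le2\phi_p(m)$ gives $c_i\le2(F_i-m_i)$. Therefore
$$\tfrac32\sum c_i\le M_A-m_{\rm tot}-3C.$$
Since $\frac43\eta<0.033$, Eq. (7) follows. The number of particles was never used. ∎

## APPENDIX B: PROOF OF THEOREM 2

Drop the constant $3C$ and set $\mathbf y_i=\sigma\mathbf r_i$. In this appendix all lengths, including $\xi$, are rescaled in this way. Then
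$$H=T(p)+V(y),\qquad V=\sum w_{il}|\mathbf y_i-\mathbf y_l|,\qquad p=-i\sigma\nabla_y .$$
We work in the sector where $J=\sigma L_z$ equals $j$. The symbols $\Lambda$ and $\epsilon$ denote large and small positive constants.

### 1. The classical minimum

Fix an edge $S$. Let $(\mathbf R,\mathbf P)$ be the relative variables of the two clusters, and let $T_0(P)=\sqrt{P^2+m_S^2}+\sqrt{P^2+m_{S'}^2}$. Let $\Gamma$ be the circular orbit with $\xi=k=0$, $P=p_0$ and $R=R_0=j/p_0$, and write $E=E_S(j)$. Convexity gives
$$
T=T_0(P)+D(\mathbf P,k),\quad D\ge0,\qquad V\ge R+U_{\hat{\mathbf R}}(\xi).\tag{B1}
$$
For bounded momenta, $D\ge\epsilon k^2$. Moreover $J=(\mathbf R\times\mathbf P)_z+K$, where $K=\sum_i(\boldsymbol\xi_i\times\mathbf k_i)_z$.

*The internal potential confines.* For $i\in S$ put $a_i=\mathbf n\cdot\boldsymbol\xi_i$ and $S_u=\{i\in S:a_i>u\}$. Replace the distances in $U_{\mathbf n}$ by their projections on $\mathbf n$, and use $\sum m_ia_i=0$. The contribution of $S$ becomes
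$$
\int_{\min a}^{\max a}\Big(q_{S_u}-\frac{m_{S_u}}{m_S}\Big)du\ \ge\ \epsilon\,(\max a-\min a),
$$
because $q_{S_u}\ge1$ by Eq. (2). The same holds for $S'$. The inequality survives if a small fraction of the distance terms is kept unprojected. Hence
$$
U_{\mathbf n}(\xi)\ge\epsilon|\xi| .\tag{B2}
$$
In particular, $H^{\rm int}$ has discrete spectrum.

*Every edge gives a strict local minimum.* The function $E_S$ is concave and increasing, so $E_S(|j-K|)\ge E-\Lambda|K|$. For bounded momenta, Eqs. (B1) and (B2) then give
$$
T+V\ge E-\Lambda|\xi||k|+\epsilon(k^2+|\xi|).
$$
So there is $\delta_0>0$ such that $T+V\ge E$ whenever $J=j$ and $|\xi|\le\delta_0$, with equality only on $\Gamma$.

*The global minimum is a cut.* Take any phase-space point with $J=j$, and put $\nu_i=\sqrt{p_i^2+m_i^2}$. Let $\mathcal I(y)=\sum\nu_i|\mathbf y_i-\bar{\mathbf y}|^2$, where $\bar{\mathbf y}$ is the $\nu$-weighted center. For a cut $B$ let $\tilde\mu_B=\nu_B\nu_{B'}/(\nu_B+\nu_{B'})$, and choose $B$ to maximize $\kappa^2=\tilde\mu_B/q_B^2$.

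A one-dimensional configuration is, up to a translation, an integral of indicator functions of nested sets. The triangle inequality for the seminorm $\sqrt{\mathcal I}$ thus gives $\sqrt{\mathcal I}\le\kappa V$. Apply this to the three coordinates $y^\alpha$ and use Minkowski's inequality:
$$
\mathcal I(y)\le\kappa^2\sum_\alpha V(y^\alpha)^2\le\kappa^2V(y)^2 .
$$
Equality requires a configuration of just two points. To see this, choose one axis along a nonzero separation. Equality in the second step makes the configuration collinear, and equality in the first leaves only one indicator function.

Since $\sum\mathbf p_i=0$, the Cauchy–Schwarz inequality gives
$$\sum p_i^2/\nu_i\ge j^2/\mathcal I\ge P_*^2/\tilde\mu_B,\qquad P_*=q_Bj/V.$$
Define $p_i'=P_*\nu_i/\nu_B$ on $B$ and $p_i'=P_*\nu_i/\nu_{B'}$ on $B'$. Then $\sum p_i'^2/\nu_i=P_*^2/\tilde\mu_B$, so
$$
T=\sum_i\Big(\frac{p_i^2+m_i^2}{2\nu_i}+\frac{\nu_i}2\Big)\ge\sum_i\sqrt{p_i'^2+m_i^2}\ge\sqrt{P_*^2+m_B^2}+\sqrt{P_*^2+m_{B'}^2}.
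$$
Thus $T+V\ge E_B(j)\ge\min_{B}E_B(j)$. The minimum is attained only on the circular orbit of a minimizing cut.

*The minimizing cut.* Among edges, strict convexity of $\phi_p$ selects the most even split. For any other cut, $q\ge\frac32$. Substitute $p\to qp$ in Eq. (8) and use $\phi_{qp}(m)\ge\phi_p(m/q^2)$. The excitation energy is then at least $\min_p[2\phi_p(2m_{\rm tot}/9)+j/p]$. Under the hypothesis of (iii), this exceeds the excitation energy of the most even edge.

Now define $\hat H=H+W$. For the edge in (iii), take $W=0$. For any other edge, take a smooth bounded $W(|\xi|)\ge0$ that vanishes for $|\xi|\le\delta_0/2$ and exceeds $E$ for $|\xi|\ge\delta_0$. In either case the classical minimum of $\hat H$ on $J=j$ is $E$, and it is attained only on $\Gamma$. Let $\psi$ be the ground state of $\hat H$ in the sector, and let $M_S$ be its eigenvalue.

### 2. Trial states

Use cylindrical coordinates $(r,\varphi,Z)$ for $\mathbf R$, and let $\mathcal R_\varphi$ be the rotation about the $z$ axis. For smooth compactly supported $g$ and $\Phi$, normalize
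$$
\Psi=r^{-1/2}e^{iL\varphi}\,g\Big(\frac{r-R_0}{\sigma^{1/2}},\frac{Z}{\sigma^{1/2}}\Big)\,\Phi\big(\sigma^{-2/3}\mathcal R_{-\varphi}\xi\big).
$$
On such functions $k=O(\sigma^{1/3})$, $K=O(\sigma)$ and $\mathbf P=p_0\hat{\boldsymbol\varphi}+O(\sigma^{1/2})$. After removing the factor $r^{-1/2}$,
$$
P^2=P_r^2+P_Z^2+\frac{(j-K)^2-\sigma^2/4}{r^2}=p_0^2-\frac{2p_0^2}{R_0}(r-R_0)+O(\sigma).
$$
Expand $T_0$ as a function of $P^2$. The remainder is bounded by $\Lambda(P^2-p_0^2)^2$, which is $O(\sigma)$ on $\Psi$. The linear term cancels $r-R_0$, because $p_0T_0'(p_0)=R_0$. Hence $(T_0+R-E)\Psi=O(\sigma)$.

Next, $D$ equals its Hessian form in $k$ up to $O(|k|^3)=O(\sigma)$. That form is a sum of terms $k_i^2$ and $(\mathbf P\cdot\mathbf k_i)^2$, with coefficients that are bounded Lipschitz functions of $P^2$. Replacing $\mathbf P$ by $p_0\hat{\boldsymbol\varphi}$ turns it into $Q$ at a cost $O(\sigma^{7/6})$. Likewise,
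$$V-R-U_{\hat x}=O(|\xi|^2+|Z||\xi|)=O(\sigma^{7/6})$$
on the support of $\Psi$.

So $H-E$ acts on $\Psi$ as $H^{\rm int}$ acts on $\Phi$, up to $O(\sigma)$. Smooth compactly supported functions form a core for $H^{\rm int}$. Letting $\Phi$ approach an eigenfunction in graph norm proves (ii). Since $W\Psi=0$ for small $\sigma$, we also obtain
$$
M_S\le E+E_0^{\rm int}+o(\sigma^{2/3}).\tag{B3}
$$

### 3. Lower bound

We use three standard semiclassical facts [13].

- **(a)** A normalized sequence in the sector with bounded $\langle\hat H\rangle$ has a subsequence whose Wigner functions converge to a probability measure. This measure is supported on $J=j$, and its mean classical energy is at most $\liminf\langle\hat H\rangle$.
- **(b)** The commutator of a Lipschitz function of $p$ with a smooth compactly supported function of the positions is $O(\sigma)$. The same holds with the roles exchanged. This follows by Fourier-expanding the smooth function.
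- **(c)** A product of smooth phase-space cutoffs is $O(\sigma^\infty)$ on the sector if their common support is compact and misses $J=j$. Also, a smooth symbol placed between position cutoffs with separated supports gives $O(\sigma^\infty)$.

By (a) and Eq. (B3), $\psi$ concentrates on $\Gamma$. Fix a small $\delta$. Choose cutoffs $\chi(y)$ and $\chi'(p)$ that are invariant under rotations about $z$ and equal to one near $\Gamma$. Their supports lie in $|r-R_0|,|Z|,|\xi|\le\delta$ and in $|P-p_0|,|k|\le\delta$, respectively.

Put $u=\chi'\chi\psi$. Then $\|u\|\to1$, and (b) gives $(\hat H-M_S)u=O(\sigma)$. It therefore suffices to bound $\langle u,Hu\rangle$ from below.

The operator $K$ commutes with $\mathbf R$ and $\mathbf P$, and $P^2\ge(j-K)^2/R^2$ in the sector. The square root is operator monotone, so
$$
T_0(P)+R\ \ge\ E_S(|j-K|)\ \ge\ E-\Lambda|K| .
$$
An angular momentum is bounded in absolute value by the isotropic oscillator Hamiltonian, with which it commutes. Thus
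$$|K|\le\Lambda(\delta^{1/2}k^2+\delta^{-1/2}\xi^2).$$
Up to $O(\sigma^\infty)$, the state $u$ is supported in $|\xi|\le2\delta$. With Eq. (B1) we obtain
$$
\langle u,(H-E)u\rangle\ge\big\langle u,\big[D+U_{\hat{\mathbf R}}-\Lambda\delta^{1/2}(k^2+|\xi|)\big]u\big\rangle-O(\sigma).\tag{B4}
$$

Choose finitely many smooth cutoffs $\theta_a(\mathbf R)$ with $\sum\theta_a^2=1$ near the support of $\chi$. Each is supported where $\hat{\mathbf R}$ is within $\Lambda\delta$ of a fixed direction $\mathbf n_a$ in the plane. By (b), the right side of Eq. (B4) equals the sum of the same expressions for $u_a=\theta_au$, up to $O(\sigma)$.

On the supports of the cutoffs, the condition $J=j$ forces $\mathbf P\cdot\hat{\boldsymbol\varphi}\ge p_0-\Lambda\delta$. Hence
$$|\mathbf P-p_0\,\hat{\mathbf z}\times\mathbf n_a|\le\Lambda\delta^{1/2}.$$
By (c), the momentum of $u_a$ lies in such a region up to $O(\sigma^\infty)$. There Taylor's theorem gives $D\ge(1-\Lambda\delta^{1/2})Q_a$, where $Q_a$ is $Q$ with its $x$ axis along $\mathbf n_a$. By Eq. (B2), also $U_{\hat{\mathbf R}}\ge(1-\Lambda\delta)U_{\mathbf n_a}$ and $k^2+|\xi|\le\Lambda(Q_a+U_{\mathbf n_a})$.

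The operator $Q_a+U_{\mathbf n_a}$ is a rotated copy of $H^{\rm int}$. Summing over $a$ gives
$$
M_S\ge E+(1-\Lambda\delta^{1/2})E_0^{\rm int}-O(\sigma),
$$
with $\Lambda$ independent of $\delta$. Let $\sigma\to0$ and then $\delta\to0$. Together with Eq. (B3), this proves Eq. (11). When $W=0$, the eigenvalue $M_S$ is $M(L)$, which proves (iii).

### 4. Removing the auxiliary potential

For the other edges, $(H-M_S)\psi=-W\psi$. For small $\sigma$, every normalized state in the sector supported in $|\xi|\ge\delta_0/4$ has $\langle\hat H\rangle\ge E+2\epsilon$. Otherwise (a) would give a measure of energy at most $E$ supported away from $\Gamma$.

Choose smooth functions $\zeta_n(|\xi|)$ supported in that region, with $\zeta_1=1$ for $|\xi|\ge\delta_0/2$ and $\zeta_{n+1}=1$ near the support of $\zeta_n$. Applying (b) to $1-\zeta_n$, and then (c), gives
$$
\epsilon\|\zeta_n\psi\|^2\le\langle\zeta_n\psi,[T,\zeta_n]\psi\rangle\le\|\zeta_n\psi\|\,\big(\Lambda_n\sigma\|\zeta_{n+1}\psi\|+O(\sigma^\infty)\big).
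$$
Iteration yields $\|W\psi\|=O(\sigma^n)$ for every $n$. This completes (i). ∎
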